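\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\D}{\Delta}
\newcommand{\hR}{\widehat{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set up}
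\numberwithin{equation}{section}

\title[Stability of test ideals]{A short proof of the stability of test ideals under perturbations of small multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D$ be an $\R$-Weil divisor on an $F$-finite Noetherian normal scheme $X$, and let $P \in X$.
Sato proved that adding to $\D$ an effective $\R$-Cartier divisor whose multiplicity at $P$ is below a fixed bound has no effect on the test ideal at $P$.
We deduce this theorem, in full generality, from the definition of the test ideal and Chevalley's lemma.
The proof needs no Noether normalization, canonical divisor or valuation.
As an application, we recover the variant for orders of vanishing, and we prove by the same method the inequality of Izumi that it requires.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Noetherian normal scheme $X$ of characteristic $p>0$ which is \emph{$F$-finite}, meaning that its Frobenius morphism is finite.
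Each $\R$-Weil divisor $\D$ on $X$ has a \emph{test ideal} $\tau(X,\D)$ (\cite{Tak1}), which plays the role that the multiplier ideal plays in characteristic zero.
On a smooth complex variety, an effective divisor has trivial multiplier ideal wherever its multiplicity is less than one (\cite[Proposition 9.5.13]{Laz}).
Sato found the following counterpart for test ideals, with no restriction on the singularities of $(X,\D)$ (\cite[Corollary 3.16]{Sato}).
The purpose of this paper is to give it a short proof.

\begin{mainthm}[Corollary \ref{main cor}]
Fix an $F$-finite Noetherian normal scheme $X$, an $\R$-Weil divisor $\D$ on $X$ and a point $P\in X$, closed or not.
For some $\delta>0$, all effective $\R$-Cartier $\R$-divisors $E$ on $X$ with $\mult_P(E)<\delta$ satisfy
\[
\tau(X,\D+E)_P=\tau(X,\D)_P .
\]
\end{mainthm}

The proof in \cite{Sato} reduces to the case where $K_X+\D$ is $\Q$-Cartier, and uses the Cohen--Gabber theorem to write the completed local ring as a generically separable finite extension of a power series ring.
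After a perturbation of $\D$, divisors coming from the power series ring are treated by computing the Frobenius trace in a monomial basis and inducting along a monomial order.
Norms and Izumi's theorem then give the general case.

Our proof uses none of these steps.
Put $R=\sO_{X,P}$ and $\tau_E=\tau(X,\D+E)_P$, and assume $\D\ge0$.
By clearing denominators in a basis of the fraction field over its $p$-th powers, we show that
\[
\ord(\tau_E)\le \mult_P(E)+\text{constant}.
\]
If the theorem failed, we could choose counterexamples $E_n$ so small that all the sums $E_1+2E_2+\dots+nE_n$ have multiplicity less than one.
The test ideals of these sums decrease and have bounded order, so by Chevalley's lemma they have a common non-zero element in $\hR$.
The minimality of $\tau_0$ then forces $\tau_{E_n}=\tau_0$ for large $n$.

The pattern of an order bound followed by Chevalley's lemma comes from tight closure theory.
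It goes back to the theorem of Hochster and Huneke on elements of small order \cite{HH} and its use by Aberbach \cite{Abe} and Aberbach--Leuschke \cite{AL}; see also \cite[Section 5]{PT} and \cite{Pol}.
Our order bound is close to \cite[Theorem 3.1]{Pol}, and it is obtained from a weak form of Takagi's subadditivity formula on singular varieties \cite[Theorem 2.7]{Tak2}.
When the test ideal is trivial, the Main Theorem has other approaches.
Luo and Polstra \cite{LP} give explicit constants for strongly $F$-regular rings, and Iwane \cite{Iwa}, following \cite{CLMST}, proves the analogue for BCM-regular pairs.
In that case one only has to keep $\tau_E$ out of the maximal ideal.
In general one has to keep it out of all the maximal submodules of $\tau_0$ at once, and there may be infinitely many of them.
What we add is the argument of Theorem \ref{main}, which overcomes this by summing the counterexamples, much as in the classical proof of the uniform boundedness principle.
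We use no result from the papers cited in this paragraph.
Since the argument is by contradiction, it gives no formula for $\delta$.

Sato also proved a variant in which the order of vanishing replaces the multiplicity (\cite[Corollary 3.14]{Sato}).
We recover it in Section \ref{orders}, which is not needed for the Main Theorem.

\section{Preliminaries}

This section fixes notation and lists the standard facts on which the proof rests.
Throughout the paper, $(R,\m)$ is an $F$-finite Noetherian normal local domain of characteristic $p>0$, with fraction field $K$ and completion $\hR$.
Divisors are on $\Spec R$ unless we say otherwise.

\subsection{Test ideals}

For an integral Weil divisor $D$, let
\[
R(D)\coloneqq\{x\in K^\times \mid \Div(x)+D\ge0\}\cup\{0\}.
\]
This is a finitely generated $R$-module, and $R(D)=\{x\in K\mid xR(-D)\subseteq R\}$.

Let $e\ge0$.
An additive map $\phi\colon K\to K$ is \emph{$p^{-e}$-linear} if $\phi(y^{p^e}x)=y\phi(x)$ for all $x,y\in K$.
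Tensoring with $K$ identifies $\Hom_R(F^e_*R(D),R)$ with the set of $p^{-e}$-linear maps which send $R(D)$ into $R$.

\begin{defn}
For effective $\R$-Weil divisors $\Gamma'$ and $\Gamma$, we put
\[
\sC_e(\Gamma',\Gamma)\coloneqq
\{\phi\colon K\to K \ \text{$p^{-e}$-linear} \mid \phi(R(\lceil p^e\Gamma-\Gamma'\rceil))\subseteq R\}.
\]
An ideal $I\subseteq R$ is \emph{$\Gamma$-compatible} if $\phi(I)\subseteq I$ for all $e\ge0$ and all
\[
\phi\in\sC_e(\Gamma,\Gamma)=\Hom_R(F^e_*R(\lceil(p^e-1)\Gamma\rceil),R).
\]
The \emph{test ideal} $\tau(R,\Gamma)$ is the smallest non-zero $\Gamma$-compatible ideal.
\end{defn}

This ideal exists by \cite[Section 3]{Sch}.
Since $\sC_0(\Gamma,\Gamma)$ consists of the multiplications by elements of $R$, the condition for $e=0$ is automatic, and the definition is the one used in \cite{Sato}.
Note that every element of $\sC_e(\Gamma,\Gamma)$ sends $R$ into $R$.

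The definition extends to schemes by localization, and to non-effective divisors by twisting (\cite{Tak1}, \cite[Proposition 3.23]{Sch}).
Explicitly, let $\Gamma$ be an $\R$-Weil divisor on an $F$-finite Noetherian normal scheme $X$, let $R=\sO_{X,P}$, and let $\Gamma_P$ be the restriction of $\Gamma$ to $\Spec R$.
Then
\begin{equation}\label{stalk}
\tau(X,\Gamma)_P=h^{-1}\tau(R,\Gamma_P+\Div(h))
\end{equation}
for any non-zero $h\in R$ with $\Gamma_P+\Div(h)\ge0$.

\subsection{Orders and multiplicities}

The \emph{order} $\ord(I)$ of an ideal $I\subseteq R$ is the supremum of the integers $n$ with $I\subseteq\m^n$, and $\ord(f)\coloneqq\ord(fR)$.
As $R$ is local, the $\R$-Cartier $\R$-divisors are the finite sums $\sum_j a_j\Div(f_j)$ with $a_j\in\R$ and $0\ne f_j\in R$.
The next definition records all that we use about multiplicity.

\begin{defn}
A \emph{size function} is an $\R$-linear real-valued function $\mu$ on the space of $\R$-Cartier $\R$-divisors such that $\ord(f)\le\mu(\Div(f))$ for all $0\ne f\in R$.
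\end{defn}

\begin{eg}\label{mult}
Let $\mathrm{e}(-)$ denote the Hilbert--Samuel multiplicity.
The \emph{multiplicity} $\mult$ is the $\R$-linear function on $\R$-Weil divisors whose value on the prime divisor $\Spec R/\fp$ is $\mathrm{e}(R/\fp)$.
On a scheme, $\mult_P(E)\coloneqq\mult(E_P)$.
For $0\ne f\in\m$, \cite[Theorems 14.9 and 14.7]{Mat} give
\[
\ord(f)\le\mathrm{e}(R/fR)=\mult(\Div(f)).
\]
Hence $\mult$ is a size function.
\end{eg}

\subsection{Completion}

For an ideal $I\subseteq R$, the extension $I\hR$ is the closure of $I$ in $\hR$, and $I\hR\cap R=I$.
We need two more classical facts.

\begin{prop}\label{completion}\hfill
\begin{enumerate}
\item The ring $\hR$ is a normal domain.
\item \textup{(Chevalley's lemma)} Let $I_1\supseteq I_2\supseteq\cdots$ be ideals of $\hR$, and let $N\ge1$.
If no $I_n$ is contained in $\m^N\hR$, then $\bigcap_n I_n\ne0$.
\end{enumerate}
\end{prop}

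Assertion (1) holds because $F$-finite rings are excellent (\cite[Theorem 2.5]{Kun}) and completion preserves normality for excellent local rings (\cite[Theorem 32.2]{Mat}).
Assertion (2) is \cite[Lemma 7]{Che}.

\section{A proof of the main theorem}

In this section, we bound the order of a test ideal (Proposition \ref{bound}) and combine the bound with Chevalley's lemma (Theorem \ref{main}).

\subsection{Maps between test ideals}

Transformation rules of the following kind are well known.
We derive the one we need from the definition.

\begin{lem}\label{transform}
Let $\Gamma'$ and $\Gamma$ be effective $\R$-Weil divisors.
Every $\phi\in\sC_e(\Gamma',\Gamma)$ sends $\tau(R,\Gamma')$ into $\tau(R,\Gamma)$.
\end{lem}

\begin{proof}
We first check that, for any effective $\Gamma''$,
\begin{equation}\label{compose}
\sC_e(\Gamma',\Gamma)\circ\sC_n(\Gamma'',\Gamma')\subseteq\sC_{e+n}(\Gamma'',\Gamma).
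\end{equation}
Take $\phi\in\sC_e(\Gamma',\Gamma)$ and $\psi\in\sC_n(\Gamma'',\Gamma')$, and put $A=\lceil p^n\Gamma'-\Gamma''\rceil$ and $B=\lceil p^e\Gamma-\Gamma'\rceil$.
Let $x\in R(A+p^nB)$.
For all $y\in R(-B)$ we have $y\psi(x)=\psi(y^{p^n}x)\in\psi(R(A))\subseteq R$.
Thus $\psi(x)\in R(B)$ and $\phi(\psi(x))\in R$.
Since $A+p^nB\ge\lceil p^{e+n}\Gamma-\Gamma''\rceil$, this proves \eqref{compose}.

Now let $I$ be the set of $x\in R$ such that $\phi(x)\in\tau(R,\Gamma)$ for all $e\ge0$ and all $\phi\in\sC_e(\Gamma',\Gamma)$.
By \eqref{compose} with $\Gamma''=\Gamma'$, it is a $\Gamma'$-compatible ideal.
Choose $0\ne h\in R$ with $\Div(h)\ge\Gamma'$.
Multiplication by $h$ lies in $\sC_0(\Gamma,\Gamma')$, so \eqref{compose} with $\Gamma''=\Gamma$ gives $h\tau(R,\Gamma)\subseteq I$.
Therefore $I$ is non-zero, and it contains $\tau(R,\Gamma')$.
\end{proof}

\begin{setup}\label{setup}
Fix an effective $\R$-Weil divisor $\D$ and a size function $\mu$.
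The letters $E$ and $E'$ denote effective $\R$-Cartier $\R$-divisors.
We write
\[
\tau_E\coloneqq\tau(R,\D+E)\quad\text{and}\quad\sC_e\coloneqq\sC_e(\D,\D).
\]
\end{setup}

We use two cases of Lemma \ref{transform}:
\begin{align}
h\,\tau_{E'}&\subseteq\tau_E &&\text{if $0\ne h\in R$ and $E'+\Div(h)\ge E$}, \label{mono}\\
\phi(\tau_{p^eE})&\subseteq\tau_E &&\text{if $\phi\in\sC_e$}. \label{scale}
\end{align}
The first is the case $e=0$.
With $h=1$, it says that $\tau_E$ decreases as $E$ increases.
The second holds because $\sC_e=\sC_e(\D+p^eE,\D+E)$.

\subsection{The order of a test ideal}

The next lemma expresses the generic freeness of $F_*R$, as in the usual construction of test elements (cf.\ \cite[Section 4]{PT}).

\begin{lem}\label{basis}
In Set up \ref{setup}, there are $0\ne c\in R$, $b_1,\dots,b_r\in R$ and $\phi_1,\dots,\phi_r\in\sC_1$ such that
\begin{equation}\label{identity}
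cx=\sum_{i=1}^r b_i\,\phi_i(x)^p\quad\text{for all }x\in R.
\end{equation}
\end{lem}

\begin{proof}
Since $R$ spans $K$ over $K^p$, we can choose a basis $b_1,\dots,b_r\in R$ of $K$ over $K^p$.
Writing $x=\sum_i b_i\pi_i(x)^p$ defines $p^{-1}$-linear maps $\pi_i\colon K\to K$.
By $F$-finiteness, each $\pi_i(R(\lceil(p-1)\D\rceil))$ is a finitely generated $R$-submodule of $K$.
Let $0\ne u\in R$ be a common denominator for these modules, and put $\phi_i=u\pi_i$ and $c=u^p$.
\end{proof}

\begin{prop}\label{bound}
With $c$ as in Lemma \ref{basis}, every $E$ satisfies
\[
\ord(\tau_E)\le\mu(E)+\mu(\Div(c)).
\]
\end{prop}

\begin{proof}
By \eqref{identity} and \eqref{scale}, we have $c\,\tau_{pE}\subseteq(\tau_E)^p$.
It follows that
\begin{equation}\label{subadd}
c^{q-1}\tau_{qE}\subseteq(\tau_E)^q\quad\text{for all $E$ and all $q=p^e$}.
\end{equation}
Indeed, this is trivial for $q=1$.
If it holds for $q$, then
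\[
c^{pq-1}\tau_{pqE}\subseteq c^{2q-1}\tau_{pqE}\subseteq(c\,\tau_{pE})^q\subseteq(\tau_E)^{pq}.
\]

Write $E=\sum_j a_j\Div(f_j)$ with $a_j\in\R$ and $0\ne f_j\in R$, and put $h_q=\prod_j f_j^{\lceil qa_j\rceil}$.
Then $\Div(h_q)\ge qE\ge0$, so $h_q\in R$.
Fix $0\ne g\in\tau_0$.
By \eqref{mono} we have $h_qg\in\tau_{qE}$, so $c^{q-1}h_qg\in(\tau_E)^q$ by \eqref{subadd}.
Hence
\begin{align*}
q\ord(\tau_E)&\le\ord(c^{q-1}h_qg)\\
&\le(q-1)\mu(\Div(c))+\sum_j\lceil qa_j\rceil\mu(\Div(f_j))+\mu(\Div(g)).
\end{align*}
Divide by $q$ and let $q\to\infty$.
\end{proof}

\begin{rem}
If $R$ is regular and $\D=0$, then $F_*R$ is free and we may take $c=1$.
In this case Proposition \ref{bound} already gives the Main Theorem with $\delta=1$.
\end{rem}

\subsection{A proof of the main theorem}

\begin{thm}\label{main}
In Set up \ref{setup}, there is $\delta>0$ such that $\tau_E=\tau_0$ whenever $\mu(E)<\delta$.
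\end{thm}

\begin{proof}
Suppose not.
For each $n\ge1$, choose $E_n$ with $\mu(E_n)<2^{-n}/n$ and $\tau_{E_n}\subsetneq\tau_0$.
Consider the ideal
\[
J\coloneqq\{x\in\hR\mid\text{for each $k\ge1$, we have $x\in\tau_{kE_n}\hR$ for all $n\gg0$}\}.
\]

\emph{Step 1: $J\ne0$.}
Put $D_n=E_1+2E_2+\dots+nE_n$, so that $\mu(D_n)<1$.
The ideals $\tau_{D_n}$ form a descending chain, and their orders are bounded by Proposition \ref{bound}.
By Chevalley's lemma, $\bigcap_n\tau_{D_n}\hR\ne0$.
This intersection is contained in $J$, because $D_n\ge kE_n$ for $n\ge k$.

\emph{Step 2: $J$ is stable under every $\phi\in\sC_e$.}
The map $\phi\colon R\to R$ is $\m$-adically continuous, since it sends the open ideal generated by the $p^e$-th powers of the elements of $\m^N$ into $\m^N$.
So it extends continuously to $\hR$.
By continuity, \eqref{identity} holds for all $x\in\hR$, and \eqref{scale} gives
\[
\phi(\tau_{p^ekE_n}\hR)\subseteq\tau_{kE_n}\hR
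\]
for all $k$ and $n$.
Thus $\phi(J)\subseteq J$.

\emph{Step 3: $J\cap R\ne0$.}
By Step 2 and \eqref{identity}, we have $cJ\subseteq J^p\subseteq J\cdot J$.
The determinant trick (\cite[Theorem 2.1]{Mat}) gives $z_1,\dots,z_s\in J$ with
\[
(c^s+z_1c^{s-1}+\dots+z_s)J=0.
\]
Since $\hR$ is a domain and $J\ne0$, we obtain $0\ne c^s\in J\cap R$.

By Steps 2 and 3, $J\cap R$ is a non-zero $\D$-compatible ideal, so it contains $\tau_0$.
Apply the definition of $J$, with $k=1$, to finitely many generators of $\tau_0$.
We get $\tau_0\subseteq\tau_{E_n}\hR\cap R=\tau_{E_n}$ for $n\gg0$, contrary to the choice of $E_n$.
\end{proof}

\begin{cor}[Main Theorem]\label{main cor}
Fix an $F$-finite Noetherian normal scheme $X$, an $\R$-Weil divisor $\D$ on $X$ and a point $P\in X$.
For some $\delta>0$, all effective $\R$-Cartier $\R$-divisors $E$ on $X$ with $\mult_P(E)<\delta$ satisfy $\tau(X,\D+E)_P=\tau(X,\D)_P$.
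\end{cor}

\begin{proof}
Let $R=\sO_{X,P}$, and choose $0\ne h\in R$ such that $\D'\coloneqq\D_P+\Div(h)$ is effective.
By \eqref{stalk}, we have $\tau(X,\D+E)_P=h^{-1}\tau(R,\D'+E_P)$ for all $E\ge0$.
Now apply Theorem \ref{main} to $\D'$ and the size function $\mult$ of Example \ref{mult}.
\end{proof}

\section{Application to orders of vanishing}\label{orders}

In this section, we replace the multiplicity by the order.
For this it suffices to find a size function bounded by a multiple of the order.
Izumi's inequality (\cite{Ree}) provides one, and in our setting it also follows from Lemma \ref{basis} and Chevalley's lemma.

\begin{prop}[Izumi's inequality]\label{Izumi}
Assume that $R$ is complete.
Let $V\subseteq K$ be a discrete valuation ring which dominates $R$ and is essentially of finite type over $R$, and let $v$ be its normalized valuation.
Then there is $M>0$ such that $v(f)\le M\ord(f)$ for all $0\ne f\in R$.
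\end{prop}

\begin{proof}
Take $c$ and $\phi_i$ as in Lemma \ref{basis}, with $\D=0$.
By the Artin--Rees lemma, there is an integer $\alpha\ge0$ with $\ord(cx)\le\ord(x)+\alpha$ for all $x\in R$.
Since $V$ is $F$-finite, the $V$-modules $\phi_i(V)$ are finitely generated, so $v\ge1-\beta$ on all of them for some $\beta\ge0$.
Factoring a $p$-th power of valuation $p\lfloor v(x)/p\rfloor$ out of $x\ne0$, we get $v(\phi_i(x))\ge v(x)/p-\beta$.

Given $0\ne x\in R$, let $y$ be one of the $\phi_i(x)$ of least order.
By \eqref{identity}, we have $y\ne0$ and $p\ord(y)\le\ord(cx)$.
Thus
\[
\ord(y)\le\ord(x)/p+\alpha\quad\text{and}\quad v(y)\ge v(x)/p-\beta.
\]

The assertion is trivial for units, so let $0\ne f\in\m$.
Choose $e$ with $\ord(f)\le p^e\le p\ord(f)$.
Starting from $f$ and repeating the step above $e$ times, we reach $0\ne g\in R$ with
\[
\ord(g)\le1+2\alpha\quad\text{and}\quad v(g)\ge v(f)/p^e-2\beta.
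\]
The ideals $\{x\in R\mid v(x)\ge n\}$ have zero intersection.
By Chevalley's lemma, there is $N\ge1$, independent of $f$, such that $\{x\in R\mid v(x)\ge N\}\subseteq\m^{2+2\alpha}$.
Hence $v(g)<N$, and $v(f)\le p(N+2\beta)\ord(f)$.
\end{proof}

For an effective Cartier divisor $D$ on $X$, let $\ord_P(D)$ be the order of a local equation of $D$ in $\sO_{X,P}$.

\begin{cor}[{\cite[Corollary 3.14 (1)]{Sato}}]\label{order version}
Let $X$, $\D$ and $P$ be as in Corollary \ref{main cor}.
For some $\delta>0$, we have $\tau(X,\D+tD)_P=\tau(X,\D)_P$ for all effective Cartier divisors $D$ and all real $t>0$ with $t\ord_P(D)<\delta$.
\end{cor}

\begin{proof}
By \eqref{stalk}, we may assume that $X=\Spec R$, that $P$ is the closed point and that $\D\ge0$.
We may also assume $\dim R>0$.
The ring $\hR$ is again an $F$-finite normal local domain.
Let $v$ be the valuation of a prime divisor lying over the closed point on the normalized blow-up of $\m\hR$.
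Orders do not change under completion, so Proposition \ref{Izumi}, applied to $\hR$, gives $M>0$ with
\[
\ord(f)\le v(f)\le M\ord(f)\quad\text{for all }0\ne f\in R.
\]
Since $v$ vanishes on $R^\times$, the rule $\Div(f)\mapsto v(f)$ is a homomorphism on the group of principal divisors.
Tensoring with $\R$ turns it into a size function $\mu$ with $\mu(tD)\le Mt\ord_P(D)$.
The assertion now follows from Theorem \ref{main}.
\end{proof}

\begin{rem}
The versions for ideals and for graded sequences of ideals follow formally, as in \cite[Corollary 3.14]{Sato}.
One chooses $f\in\fa$ with $\ord(f)=\ord(\fa)$ and uses the standard inclusions $\tau(R,\D+t\Div(f))\subseteq\tau(R,\D,\fa^t)\subseteq\tau(R,\D)$.
\end{rem}

\end{document}
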